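\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\unskip\nobreak\hfill$\square$\par\medskip}
\newcommand{\shiq}{\ensuremath{\mathcal{SHIQ}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\sss}{\sqsubseteq^{*}}
\newcommand{\nneg}{\mathord{\sim}}
\newcommand{\ndoteq}{\not\doteq}
\newcommand{\is}{\mathbin{:}}
\newcommand{\atleast}[3]{\mathord{\geqslant}#1\,#2.#3}
\newcommand{\atmost}[3]{\mathord{\leqslant}#1\,#2.#3}

\title{A Short Correctness Proof for Reasoning with Individuals in the
  Description Logic \shiq}
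\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The completion algorithm of Horrocks, Sattler and Tobies decides consistency of
\shiq-Aboxes, as well as satisfiability and subsumption of concepts, with
respect to terminologies and role hierarchies. Its soundness is usually proved
by unravelling a completion forest into paths of pairs of nodes and examining
the result case by case. In this paper we give a short, self-contained
correctness proof that needs neither these paths nor an intermediate notion of
tableau. A model is grown by letting each element copy the children of an
arbitrary unblocked node of the same type, and one bijection between
neighbourhoods then serves for all concept constructors.
\end{abstract}

\section{Motivation}

A description logic (DL) knowledge base combines general statements about
concepts and roles (a terminology and a role hierarchy) with statements about
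named individuals (an Abox). For the DL \shiq, Horrocks, Sattler and
Tobies~\cite{HST00} showed that consistency of such knowledge bases is decided
by a \emph{completion algorithm}, which extends their algorithm for concept
satisfiability~\cite{HST99}. It grows a tree below each individual, merges nodes
when a number restriction demands it, and keeps the trees finite by pairwise
blocking~\cite{HS99}.

Most of the work in the correctness proof goes into soundness. As \shiq{} lacks
the finite model property, a finite forest has to be turned into a possibly
infinite model, and this must not disturb the number of neighbours of any
element. In~\cite{HST00}, models are first abstracted to \emph{tableaux}, which
are defined by fourteen conditions. The forest is then unravelled into paths
whose entries are pairs, each recording a node together with its blocker, if it
has one. The conditions are checked in turn, and those for existential, at-least
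and at-most restrictions each need their own case analysis over the shape of a
path. The same pairs are used in Tobies' thesis~\cite{Tob01} and for the
hypertableau calculus~\cite{MSH09}, where the paths form a model directly.
Hoehndorf~\cite{Hoe26} reports machine-checked proofs for a related procedure
for \shiq{} terminologies, with a different blocking test and a fixed rule
schedule. There are also decision procedures of quite another kind, e.g., type
elimination after a sequence of reductions~\cite{RKH12}, but their correctness
does not imply that of the completion algorithm.

In this paper we show that there is no need to keep track of which node blocks
which. Let the \emph{type} of a node consist of its label, the label of its
parent, and the label of the edge between them. All that soundness requires of
blocking is that \emph{every child of an unblocked node has the type of some
unblocked node}. We can then grow a model from the roots, letting each new
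element copy the children of any unblocked node of its type. Up to a
label-preserving bijection, every element has the same neighbours as an
unblocked node, and this bijection replaces the case analyses just mentioned.
The rest is short once a forest is read as an Abox and a merge as a
substitution. We prove everything that we use, including the completeness claim
and the internalisation lemma, for which \cite{HST00} gives no full proof.

Several ingredients are borrowed. Working on Aboxes, merging by substitution,
and letting a model guide the choices of the algorithm are standard
techniques~\cite{BS01,MSH09}, as is the internalisation of
terminologies~\cite{Baa91,Sch91,HST00}. The treatment of transitive roles and
the outline of the termination argument follow~\cite{HST00}. Assembling a model
from matching local pieces is the idea behind type elimination~\cite{Pra79},
star types~\cite{PH07}, knots~\cite{ELOS09} and dominoes~\cite{RKH12}. Our model
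is still, in essence, an unravelling. The contribution is to describe it by such
pieces, read off from the completion forest, so that almost nothing remains to
be verified.

\section{Preliminaries}

We first recall the syntax, semantics and inference problems of \shiq, and then
reduce all of these problems to one.

\begin{definition}\rm
  Fix sets of concept names, role names and individual names, with some role
  names marked as transitive. A \emph{role} is a role name $R$ or its inverse
  $R^-$. We put $\Inv(R)=R^-$ and $\Inv(R^-)=R$, and call $R^-$ transitive iff
  $R$ is. A \emph{role hierarchy} $\R$ is a finite set of inclusions
  $R\sqsubseteq S$ between roles, and $\sss$ is the least preorder on roles with
  $R\sss S$ and $\Inv(R)\sss\Inv(S)$ for each of them. A role $S$ is
  \emph{simple} if there is no transitive $T$ with $T\sss S$.

  \emph{Concepts} are built from concept names by $\neg C$, $C\sqcap D$,
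  $C\sqcup D$, $\exists S.C$, $\forall S.C$ and, for simple $S$ and
  $n\geqslant0$, $\atleast nSC$ and $\atmost nSC$. A \emph{terminology} $\T$ is
  a finite set of inclusions $C\sqsubseteq D$ between concepts. An \emph{Abox}
  $\A$ is a finite set of \emph{assertions} $a\is C$, $(a,b)\is R$ and
  $a\ndoteq b$, where $a,b$ are individual names.
\end{definition}

\begin{definition}\rm
  An \emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$ and assigns
  an element to each individual name, a subset to each concept name, and a
  binary relation to each role. Transitive roles must denote transitive
  relations, and $\Inv(R)^\I$ must be the converse of $R^\I$. The Boolean
  constructors have their usual meaning. An element belongs to
  $(\exists S.C)^\I$, $(\forall S.C)^\I$, $(\atleast nSC)^\I$ or
  $(\atmost nSC)^\I$ iff, respectively, some, all, at least $n$ or at most $n$
  of its $S^\I$-successors lie in $C^\I$.

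  Inclusions are read as set inclusions, and the three kinds of assertion as
  $a^\I\in C^\I$, $(a^\I,b^\I)\in R^\I$ and $a^\I\neq b^\I$. With respect to
  $\R$ and $\T$, an Abox is \emph{consistent} if it holds in some model of $\R$
  and $\T$; a concept $C$ is \emph{satisfiable} if $C^\I\neq\emptyset$ in some
  such model; and $D$ \emph{subsumes} $C$ if $C^\I\subseteq D^\I$ in all such
  models.
\end{definition}

Thus $C$ is satisfiable iff $\{a\is C\}$ is consistent, and $D$ subsumes $C$ iff
$\{a\is C\sqcap\neg D\}$ is inconsistent. We fix a concept name $A_0$ and
replace an empty Abox by $\{a\is A_0\sqcup\neg A_0\}$, so that all input Aboxes
are non-empty. It remains to remove the terminology.

\begin{lemma}\label{lem:internal}
  Let $C_\T$ be the conjunction of the concepts $\neg C\sqcup D$ for
  $C\sqsubseteq D\in\T$ (or $A_0\sqcup\neg A_0$ if $\T$ is empty), and let $U$
  be a new transitive role name. Put
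  \begin{align*}
    \R_U&:=\R\cup\{R\sqsubseteq U,\ \Inv(R)\sqsubseteq U\mid
      R\text{ occurs in $\A$, $\T$ or $\R$}\},\\
    \A_U&:=\A\cup\{a\is C_\T\sqcap\forall U.C_\T\mid a\text{ occurs in }\A\}.
  \end{align*}
  Then $\A$ is consistent w.r.t.\ $\R$ and $\T$ iff $\A_U$ is consistent
  w.r.t.\ $\R_U$.
\end{lemma}

\paragraph{Proof:}
The old roles gain no sub-roles, so those that were simple remain so. A model of
$\A$, $\R$ and $\T$ becomes a model of $\A_U$ and $\R_U$ when $U$ is interpreted
as the universal relation.

Conversely, let $\I$ be a model of $\A_U$ and $\R_U$. Let $\J$ be its
restriction to the elements $a^\I$, for $a$ in $\A$, and their
$U^\I$-successors. All these elements lie in $C_\T^\I$. Since $U^\I$ is
transitive, $\Delta^\J$ is closed under successors along the input roles and
their inverses. By induction, $C^\J=C^\I\cap\Delta^\J$ for all concepts $C$ over
these roles. Restriction preserves transitivity and role inclusions, so $\J$ is
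a model of $\A$, $\R$ and $\T$. \qed

\section{The \shiq-Abox Algorithm and its Correctness}

By Lemma~\ref{lem:internal}, we need only consider the consistency of a
non-empty Abox $\A$ w.r.t.\ a role hierarchy $\R$. Both are fixed from now on.

As usual, concepts are kept in negation normal form (NNF), where only concept
names are negated. The NNF $\nneg C$ of $\neg C$ is computed by De Morgan's
laws, the duality of $\exists$ and $\forall$, the duality of $\atmost nSC$ and
$\atleast{(n+1)}SC$, and $\nneg(\atleast 0SC):=A_0\sqcap\neg A_0$. The
\emph{height} of a concept in NNF is its nesting depth, with $A$ and $\neg A$ of
height $0$. Note that $\nneg$ does not increase height.

Let $N$ bound the numbers and the heights of the concepts in $\A$. Let $\Gamma$
be the set of concepts in NNF of height at most $N$ that use only $A_0$ and
names from $\A$ and $\R$, numbers up to $N$ after $\leqslant$, and numbers up to
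$N+1$ after $\geqslant$. This set is finite. It is closed under sub-concepts,
under $\nneg$, and under replacing $\forall S.C$ by $\forall T.C$ for $T\sss S$.

\subsection{Completion Forests as Aboxes}

We identify the assertion $(x,y)\is R$ with $(y,x)\is\Inv(R)$, and $x\ndoteq y$
with $y\ndoteq x$. In a set $\F$ of assertions, individual names are called
\emph{nodes}, and the \emph{labels} of nodes and edges are
\[
  \Lab(x):=\{C\mid x\is C\in\F\},\qquad
  \Lab(x,y):=\{R\mid (x,y)\is R\in\F\}.
\]
A node $y$ is a \emph{neighbour} of $x$ if $\Lab(x,y)\neq\emptyset$, and an
\emph{$S$-neighbour} if $\Lab(x,y)$ contains some $R\sss S$. We write
$S^\F(x,C)$ for the set of $S$-neighbours of $x$ whose label contains $C$. Nodes
$y,z$ are \emph{declared unequal} if $y\ndoteq z\in\F$. We say that $x$
\emph{has $n$ $(S,C)$-witnesses} if $S^\F(x,C)$ contains $n$ different nodes,
any two of which are declared unequal.

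\begin{definition}\label{def:algo}\rm
  A \emph{forest} is a set of assertions whose nodes are arranged in rooted
  trees such that each node is a neighbour of its children, and all other pairs
  of neighbours consist of (possibly equal) roots. The \emph{type} of a non-root
  node $x$ with parent $x'$ is the triple
  \[
    \bigl(\Lab(x'),\ \Lab(x',x),\ \Lab(x)\bigr).
  \]
  A node $x$ is \emph{blocked} if two different non-root nodes on the branch
  from its root down to $x$, inclusive, have the same type. It is
  \emph{indirectly blocked} if it has a blocked parent.

  A forest has a \emph{clash} at $x$ if $\{A,\neg A\}\subseteq\Lab(x)$ for a
  concept name $A$, if $\atmost nSC\in\Lab(x)$ and $x$ has $n+1$
  $(S,C)$-witnesses, or if it contains $x\ndoteq x$. It is \emph{complete} if
  none of the rules in Figure~\ref{fig:rules} is applicable.

  A \emph{run} of the \emph{completion algorithm} starts with the forest $\A$,
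  all of whose nodes are roots, and applies the rules in any order until the
  forest is complete or has a clash. Names of nodes are never reused. The
  algorithm answers ``consistent'' iff some run ends in a complete and
  clash-free forest.
\end{definition}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lp{0.76\textwidth}@{}}
  $\sqcap$-rule: &
    If $C_1\sqcap C_2\in\Lab(x)$ and $\{C_1,C_2\}\not\subseteq\Lab(x)$, add
    $x\is C_1$ and $x\is C_2$.\\ \hline
  $\sqcup$-rule: &
    If $C_1\sqcup C_2\in\Lab(x)$ and $C_1,C_2\notin\Lab(x)$, add
    $x\is C_1$ or $x\is C_2$.\\ \hline
  $\forall$-rule: &
    If $\forall S.C\in\Lab(x)$ and $y$ is an $S$-neighbour of $x$ with
    $C\notin\Lab(y)$, add $y\is C$.\\ \hline
  $\forall_+$-rule: &
    If $\forall S.C\in\Lab(x)$, $T\sss S$ is transitive, and $y$ is a
    $T$-neighbour of $x$ with $\forall T.C\notin\Lab(y)$, add
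    $y\is\forall T.C$.\\ \hline
  \textit{choose}-rule: &
    If $\atmost nSC$ or $\atleast nSC$ is in $\Lab(x)$ and $y$ is an
    $S$-neighbour of $x$ with $C,\nneg C\notin\Lab(y)$, add $y\is C$ or
    $y\is\nneg C$.\\ \hline
  $\exists$-, $\geqslant$-rule: &
    Let $\exists S.C\in\Lab(x)$ and $n=1$, or let $\atleast nSC\in\Lab(x)$. If
    $x$ is not blocked and does not have $n$ $(S,C)$-witnesses, give $x$ new
    children $y_1,\dots,y_n$ and add $(x,y_i)\is S$, $y_i\is C$ and
    $y_i\ndoteq y_j$ for all $i$ and all $j\neq i$.\\ \hline
  $\leqslant$-, $\leqslant_r$-rule: &
    Let $\atmost nSC\in\Lab(x)$ and $\sharp S^\F(x,C)>n$, and let
    $y,z\in S^\F(x,C)$ be different and not declared unequal.\newline
    ($\leqslant$) If $y$ is a child of $x$, \emph{prune} the proper descendants
    of $y$, i.e., delete them and all assertions mentioning them, and then
    replace $y$ by $z$ in all assertions.\newline
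    ($\leqslant_r$) If $y$ and $z$ are roots, replace $y$ by $z$ in all
    assertions; the children of $y$ become children of $z$.
\end{tabular}
\caption{The expansion rules. No rule is applied to an indirectly blocked $x$.}
\label{fig:rules}
\end{figure}

An application of the $\leqslant$- or $\leqslant_r$-rule is called a
\emph{merge}; it removes the node $y$. Every rule turns a forest into a forest.
For the $\leqslant$-rule this is because, after pruning, the only neighbour of
$y$ is $x$, which is already a neighbour of $z$. No rule changes the depth of a
remaining node. Node labels stay within $\Gamma$ and edge labels use only roles
from $\A$ and $\R$ and their inverses, so there are only finitely many possible
types.

This is the algorithm of~\cite{HST00} in other notation. There, edges are
directed, and a merge is spelt out as a transfer of labels, edges and
inequalities from $y$ to $z$, which is what substitution does. Blocking is
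defined there recursively: the first node on a branch to repeat a type is
directly blocked, and those below it are indirectly blocked. The side condition
that $y$ be neither a root nor an ancestor of $z$ amounts to $y$ being a child
of $x$. Finally, the nodes that we remove are kept there, but cut off from the
rest. They never again become neighbours of the other nodes, no rule applies to
them, and they acquire no new clash. Removing them therefore makes no difference
to a run (cf.~\cite[footnote~7]{MSH09}), and neither does omitting the relation
$\doteq$, which no rule reads.

We have also settled four small points left open or overlooked in~\cite{HST00}.
The nodes to be merged must be different. Labels must admit the concepts added
by the $\forall_+$-rule, which need not lie in the closure defined there. An
empty Abox must be padded before internalisation. And $x\ndoteq x$ must count as
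a clash, or else the inconsistent Abox $\{a\ndoteq a\}$ is accepted. This last
clash only arises if the input already contains such an assertion.

\subsection{Correctness of the Algorithm}

The first two lemmas collect all that we need to know about blocking and
merging. Termination, soundness and completeness then follow in this order.

\begin{lemma}\label{lem:block}
  \begin{enumerate}
  \item[(a)] Roots are unblocked, and the depth of an unblocked node is at most
    the number of possible types.
  \item[(b)] Every child of an unblocked node has the type of some unblocked
    non-root node.
  \end{enumerate}
\end{lemma}

\paragraph{Proof:}
No type repeats on the branch to an unblocked node, which gives (a). For (b), a
child $x$ of an unblocked node $u$ is either unblocked itself or repeats the
type of a node on the branch to $u$, and all nodes on that branch are unblocked.
\qed

\begin{lemma}\label{lem:merge}
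  Let $\F$ be a forest occurring in a run.
  \begin{enumerate}
  \item[(a)] If $x$ is not indirectly blocked, $\atmost nSC\in\Lab(x)$ and
    $\sharp S^\F(x,C)>n$, then any two different nodes in $S^\F(x,C)$ that are
    not declared unequal can be merged.
  \item[(b)] There is a map $g$ from the individuals of $\A$ to the roots of
    $\F$ with $g(\A)\subseteq\F$.
  \item[(c)] If $x$ has $n$ $(S,C)$-witnesses in $\F$, then it has $n$
    $(S,C)$-witnesses in every later forest of the run that contains $x$.
  \end{enumerate}
\end{lemma}

\paragraph{Proof:}
Apart from its children, a root has only roots as neighbours, and any other node
has only its parent. So, of two different neighbours of $x$, one is a child of
$x$ or both are roots. This is (a).

For (b) and (c) it suffices to consider a merge, since the other rules only add
assertions. Let $h$ map $y$ to $z$ and fix all other nodes. Then $h$ maps every
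assertion that mentions no pruned node to an assertion of the new forest. Roots
are never pruned and $h$ maps roots to roots, so (b) follows by composing these
maps along the run. In (c), $x$ is neither $y$ nor pruned, so none of its
neighbours is pruned. Moreover, $h$ is injective on the witnesses, as $y$ and
$z$ are not declared unequal. Their images are therefore $n$ witnesses for
$h(x)=x$. \qed

\begin{lemma}\label{lem:term}
  Every run is finite.
\end{lemma}

\paragraph{Proof:}
Only unblocked nodes create new nodes, so depths are bounded by
Lemma~\ref{lem:block}(a). By Lemma~\ref{lem:merge}(c), the $\exists$- and
$\geqslant$-rules are applied at most once to each node and concept. Hence each
node creates only finitely many nodes, all one level deeper than itself. By
induction on the depth, only finitely many nodes ever occur in the run. Each
merge removes one of them for good, so there are finitely many merges. Once
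these are over, each step adds a new assertion from a finite supply. \qed

\begin{lemma}\label{lem:sound}
  If some run ends in a complete and clash-free forest $\F$, then $\A$ is
  consistent w.r.t.\ $\R$.
\end{lemma}

\paragraph{Proof:}
We grow a possibly infinite forest $\G$, level by level, starting from the roots
of $\F$ and the assertions of $\F$ that mention only roots. For each node $p$ of
$\G$ we choose a \emph{pattern} $\hat p$, which is an unblocked node of $\F$. If
$p$ is a root, then $\hat p:=p$. Otherwise, $\hat p$ is any unblocked non-root
node with the same type as $p$. In both cases $\Lab(p)=\Lab(\hat p)$. For each
child $x$ of $\hat p$ we then give $p$ a new child $q$, with
\[
  \Lab(q):=\Lab(x)\qquad\text{and}\qquad\Lab(p,q):=\Lab(\hat p,x).
\]
This node $q$ has the same type as $x$, so it has a pattern by
Lemma~\ref{lem:block}(b), and the construction can always continue. For every
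node $p$ of $\G$:
\begin{equation}
  \parbox{0.84\textwidth}{there is a bijection $\beta$ from the neighbours of
  $p$ in $\G$ onto the neighbours of $\hat p$ in $\F$ with
  $\Lab(q)=\Lab(\beta q)$ and $\Lab(p,q)=\Lab(\hat p,\beta q)$.}
  \tag{$*$}
\end{equation}
Indeed, send each child of $p$ to the child of $\hat p$ from which it was
copied. If $p$ is a root, its other neighbours are roots, and we send them to
themselves. If not, its only other neighbour is its parent, which we send to the
parent of $\hat p$; the labels agree because $p$ and $\hat p$ have the same
type.

Let $\E(S)$ be the set of pairs $(p,q)$ such that $q$ is an $S$-neighbour of $p$
in $\G$. Define $\I$ on the nodes of $\G$ by $A^\I:=\{p\mid A\in\Lab(p)\}$ and
\[
  S^\I:=\E(S)\ \cup\bigcup_{T\sss S,\ T\text{ transitive}}\E(T)^+,
\]
where ${}^+$ denotes transitive closure. This definition commutes with inversion
and is monotone along $\sss$. It gives $S^\I=\E(S)^+$ for transitive $S$, and
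$S^\I=\E(S)$ for simple $S$. So $\I$ is a model of $\R$.

We show that $D\in\Lab(p)$ implies $p\in D^\I$, for all $p$ at once, by
induction on the height of $D$. Recall that $\Lab(p)=\Lab(\hat p)$, and that
$\hat p$ is unblocked, has no clash, and admits no rule application. This
settles the cases $A$, $\neg A$, $C_1\sqcap C_2$ and $C_1\sqcup C_2$.
\begin{itemize}
\item Let $D=\atleast nSC$, or $D=\exists S.C$ and $n=1$. Then $\hat p$ has $n$
  $(S,C)$-witnesses. By $(*)$, $p$ has $n$ different $S$-neighbours with $C$ in
  their labels, and these lie in $C^\I$ by induction.

\item Let $D=\atmost nSC$. If $\sharp S^\F(\hat p,C)>n$, there would be a clash
  or, by Lemma~\ref{lem:merge}(a), a possible merge. So at most $n$ of the
  $S$-neighbours of $\hat p$ have $C$ in their labels, and by the
  \textit{choose}-rule all others have $\nneg C$. By $(*)$ the same is true of
  $p$. Nodes labelled with $\nneg C$ lie outside $C^\I$ by induction, and
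  $S^\I=\E(S)$. Hence $p\in D^\I$.

\item Let $D=\forall S.C$ and $(p,q)\in S^\I$. By $(*)$, the $\forall$- and
  $\forall_+$-rules have nothing to add at any node of $\G$. If
  $(p,q)\in\E(S)$, this gives $C\in\Lab(q)$. Otherwise there is an $\E(T)$-path
  from $p$ to $q$ for some transitive $T\sss S$. The $\forall_+$-rule puts
  $\forall T.C$ in the label of each node after $p$ on this path, and the
  $\forall$-rule along the last edge again gives $C\in\Lab(q)$. By induction,
  $q\in C^\I$.
\end{itemize}
Finally, put $a^\I:=g(a)$ for the individuals of $\A$, with $g$ as in
Lemma~\ref{lem:merge}(b). Since $g(\A)\subseteq\G$, the concept and role
assertions of $\A$ hold in $\I$. So do its inequalities, because $\F$ contains
no assertion $x\ndoteq x$. \qed

Since a forest in a run is an Abox, it makes sense to ask whether it is
consistent. In the next lemma, the two ways of merging count as one rule.

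\begin{lemma}\label{lem:complete}
  Let $\F$ be a forest that occurs in a run and is consistent w.r.t.\ $\R$. Then
  $\F$ is clash-free. If a rule is applicable to a node $x$ and a concept in
  $\Lab(x)$, then it can be applied to them so that the result is consistent
  w.r.t.\ $\R$.
\end{lemma}

\paragraph{Proof:}
Let $\I$ be a model of $\F$ and $\R$. It maps $S$-neighbours of $x$ to
$S^\I$-successors of $x^\I$, and nodes that are declared unequal to different
elements. This excludes all three kinds of clash.

The $\sqcap$- and $\forall$-rules add assertions that are true in $\I$. So does
the $\forall_+$-rule, because each $T^\I$-successor of $y^\I$ is a
$T^\I$-successor, and thus an $S^\I$-successor, of $x^\I$. For the $\sqcup$- and
\textit{choose}-rules, take an alternative that is true in $\I$. For the
$\exists$- and $\geqslant$-rules, interpret the new nodes as $n$ different
$S^\I$-successors of $x^\I$ in $C^\I$.

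For a merge, $\I$ maps the more than $n$ nodes in $S^\F(x,C)$ to at most $n$
elements, so two of them have the same image. They are not declared unequal, so
they can be merged by Lemma~\ref{lem:merge}(a). Deleting assertions, and
replacing a node by one with the same image, leave $\I$ a model. \qed

Putting these lemmas together, we obtain the main theorem of~\cite{HST00}.

\begin{theorem}
  With respect to role hierarchies and terminologies, the completion algorithm
  decides consistency of \shiq-Aboxes as well as satisfiability and subsumption
  of \shiq-concepts.
\end{theorem}

\paragraph{Proof:}
Section~2 reduces all three problems to the consistency of $\A$ w.r.t.\ $\R$. Up
to the names of new nodes, each forest admits finitely many rule applications,
so the tree of all runs is finite by Lemma~\ref{lem:term} and K\"onig's lemma.
If the answer is ``consistent'', it is correct by Lemma~\ref{lem:sound}.
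Conversely, if $\A$ is consistent, Lemma~\ref{lem:complete} yields a run through
consistent, and hence clash-free, forests. By Lemma~\ref{lem:term}, this run
ends in a complete one. \qed

\section{Conclusion}

We have proved the correctness of the \shiq-Abox completion algorithm from first
principles, without tableaux and without paths. As in~\cite{HST00}, numbers in
restrictions are arbitrary and no unique name assumption is made.
Lemmas~\ref{lem:term} and~\ref{lem:complete} also show that an implementation
may choose freely which rule to apply to which node and concept, and need only
backtrack over disjuncts, the \textit{choose}-rule and the nodes to be merged.

The definition of blocking entered the proof only through
Lemma~\ref{lem:block}. Both parts of that lemma remain true for anywhere
pairwise blocking~\cite{MSH09}, where a node may be blocked by any earlier
unblocked node of its type, so the same proof covers that variant of the
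algorithm.

\end{document}
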